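\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemma}[theo]{\sc Lemma}
\newtheorem{sublemma}[theo]{\sc Sublemma}
\newtheorem{coro}[theo]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{\sc Definition}
\numberwithin{equation}{section}

\title[Dilated Sequences and Coverings]{On Dilated Sequences and Coverings of the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 11K60; Secondary: 11J71, 60D05}
\keywords{Dvoretzky covering, shrinking targets, inhomogeneous approximation, gap conditions}

\begin{document}

\begin{abstract}
We study Dvoretzky's covering problem for arcs centered at $a_n\alpha$, where $\alpha$ is random and $a_{n+1}/a_n\ge 1+\kappa/n$. The critical radius for this class of sequences is $1/(n\log\log n)$. A small multiple of this radius almost surely leaves a set of Hausdorff dimension one uncovered. For suitable integer sequences of polynomial growth, a large multiple almost surely covers every point.

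The first statement applies to all powers $n^\theta$ and extends to the primes. The second shows that the non-covering theorem of Hauke, Shubin, Stefanescu and Zafeiropoulos fails at the endpoint of its gap condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $x_1,x_2,\dots$ be points of the circle $\TT=\RR/\ZZ$, and let $r_1,r_2,\dots$ be positive radii. Writing $\|x\|$ for the distance from $x$ to the nearest integer, consider the set
\begin{equation}\label{limsup}
\{\gamma\in\TT \mid \|x_n-\gamma\|<r_n \textrm{ for infinitely many } n\}.
\end{equation}
It is a null set when $\sum r_n<\infty$. When the series diverges, one may ask whether it has full measure, as J.~Kurzweil~\cite{Ku} did for the orbits of rotations. A more delicate question, due to A.~Dvoretzky~\cite{Dv}, is whether it contains every point.

\begin{defn}
The centers $x_n$ \emph{cover with radii $r_n$} if the set (\ref{limsup}) is all of $\TT$. Points outside this set are called \emph{uncovered}.
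\end{defn}

For independent uniformly distributed centers, L.~Shepp~\cite{Sh} found the exact criterion. In particular, such centers almost surely cover with radii $c/n$ if and only if $c\ge 1/2$.

We are concerned with centers $x_n=a_n\alpha$, where the sequence $(a_n)$ is fixed and only $\alpha$ is random. If the $a_n$ are distinct integers, then the events $\|a_n\alpha-\gamma\|<r_n$ are pairwise independent in $(\alpha,\gamma)\in\TT^2$. Hence, if $\sum r_n=\infty$, the uncovered set is null for almost every $\alpha$. The problem is to decide whether it is empty.

\subsection{Definitions and Examples}
Throughout, $\lambda$ is Lebesgue measure, $e(x)=e^{2\pi i x}$, and $\log$ is the natural logarithm. We write $f\ll g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if $f\ll g\ll f$.

For two kinds of sequences, the critical radius is known to have order $1/n$, as in the independent case. For $a_n=n$, it is classical that radii $C/n$ cover for every irrational $\alpha$ if $C$ is large, and A.~Khintchine~\cite{Kh} proved that radii $c/n$ never cover if $c$ is small. For lacunary sequences, M.~Hauke, A.~Shubin, E.~Stefanescu and A.~Zafeiropoulos~\cite{HSSZ} proved both statements for almost every $\alpha$. Their non-covering result needs much less than lacunarity:

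\begin{theo}[{\cite[Theorem 1.2]{HSSZ}}]\label{thmHSSZ}
Let $\eps>0$, and suppose that $a_{n+1}/a_n>1+n^{\eps-1}$ for all large $n$. Then there is $c>0$ such that, for almost every $\alpha\in[0,1)$, the centers $a_n\alpha$ do not cover with radii $c/n$.
\end{theo}

This hypothesis excludes every sequence of polynomial growth. Problem~1 of~\cite{HSSZ} asks when covering holds for $a_n=n^2$ and for $a_n=n^\theta$. These sequences belong to the endpoint case
\begin{equation}\label{gap}
\frac{a_{n+1}}{a_n}\ge 1+\frac{\kappa}{n}\quad\textrm{for some $\kappa>0$ and all large $n$.}
\end{equation}
For the squares and typical $\alpha$, we know of no earlier non-covering result for decreasing radii with a divergent sum. The closest result has the roles of $\alpha$ and $\gamma$ reversed. Using the method of Y.~Peres and W.~Schlag~\cite{PS}, N.~Moshchevitin showed that for each $\gamma$ there is some $\alpha$ with $\|n^2\alpha-\gamma\|\gg 1/(n\log n)$; see~\cite[\S1.5]{Mo}.

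In order to include the primes, we work with a slightly weaker condition than (\ref{gap}).

\begin{defn}\label{defreg}
An increasing sequence of positive reals $(a_n)$ is \textbf{regular} if there is $0<\kappa\le1$ such that, for all large $n$,
$$a_{n+1}-a_n\ge n^{\kappa-1}\qquad\textrm{and}\qquad a_{n+m}\ge\Big(1+\frac{\kappa m}{n}\Big)a_n\quad\textrm{for }\sqrt n\le m\le n.$$
\end{defn}

If (\ref{gap}) holds with $\kappa\le 1$, then $a_n\gg n^\kappa$, and $a_{n+m}/a_n\ge1+\kappa m/(2n)$ for large $n$ and $m\le n$. Thus (\ref{gap}) implies regularity, with constant $\kappa/2$.

\subsection{The Main Result}
The examples above suggest that Theorem~\ref{thmHSSZ} should remain true for $\eps=0$. It does not, and we determine the order of the radius that replaces $1/n$.

\begin{theo}\label{thmMain}
\emph{(i)} There is an absolute constant $c>0$ with the following property. If $(a_n)$ is regular, then for almost every $\alpha\in\RR$ the set of $\gamma\in\TT$ with
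$$\liminf_{n\to\infty}\, n\log\log n\,\|a_n\alpha-\gamma\|\ge c$$
has Hausdorff dimension one.

\emph{(ii)} For every integer $d\ge2$ there is an increasing sequence of positive integers, with $a_n\asymp n^d$ and $a_{n+1}/a_n>1+1/n$ for $n\ge2$, such that for almost every $\alpha\in\RR$
$$\liminf_{n\to\infty}\, n\log\log n\,\|a_n\alpha-\gamma\|\le 9(d+4)\quad\textrm{for every }\gamma\in\TT.$$
\end{theo}

\begin{proof}
Part (ii) is Proposition~\ref{propCover}, and part (i) is contained in Proposition~\ref{propMain}.
\end{proof}

In particular, the sequences in (ii) almost surely cover with arcs shorter, by an unbounded factor, than those needed for independent centers or for $n\alpha$.

The double logarithm arises as follows. When a suitable multiple of $\alpha$ is close to a suitable rational, the arcs from $L$ consecutive dyadic ranges of $n$ can fit together with little waste. Radii of order $1/(Ln)$ then suffice. This event has probability $e^{-O(L)}$, and there are about $(\log n)/L$ chances for it before time $n$. So $L$ can be of order $\log\log n$.

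For part (i), we choose $\gamma$ digit by digit, looking a few scales ahead, in the spirit of~\cite{PS} and~\cite{BV}. The resulting point depends on $\alpha$. The main step, Lemma~\ref{lemKey}, is a variance estimate which survives this dependence with a constant that is uniform in the scale. Its proof uses the orthogonality of transversal tubes, as in A.~C\'ordoba's work~\cite{Co}, and a splitting into frequency ranges, as in~\cite{GSW}.

\subsection{An Application}
Part (i) gives a necessary condition in Problem~1 of~\cite{HSSZ}. The following is proved in Section~\ref{secApp}.

\begin{coro}\label{corApp}
Let $a_n=n^\theta$ with $\theta>0$, or let $a_n$ be the $n$-th prime. For almost every $\alpha$, all radii with
$$\limsup_{n\to\infty}\, r_n\, n\log\log n<c$$
leave an uncovered set of Hausdorff dimension one.
\end{coro}

For example, the squares do not cover with radii $1/(n(\log n)^{\eps})$ for any $\eps>0$. Theorem~\ref{thmMain} is sharp for the class of sequences (\ref{gap}). It does not determine the threshold for each member of the class, and that for the squares remains open.

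\section{Sequences That Cover}\label{secCover}

\begin{prop}\label{propCover}
For every integer $d\ge2$ there is a sequence as in Theorem~\ref{thmMain}(ii).
\end{prop}

\begin{proof}
For $i\ge 2^{d+4}$, let $J_i$ be the largest power of $2$ with $J_i^{d+4}\le i$. Let $N_i=4$ for $i=2^{d+4}$, and put
$$N_{i+1}=J_i^{d+5}N_i,\qquad v_i=N_i^{d-1}/J_i^2,\qquad \Delta_i=J_i^{-d-4}N_i^{-2}.$$
Since $J_{i+1}\le 2J_i$, the $v_i$ form a strictly increasing sequence of integer powers of $2$. Also $\log N_i\asymp i\log i$, so
\begin{equation}\label{loglog}
\log\log n\sim(d+4)\log J_i\quad\textrm{for }N_i\le n<N_{i+1},\ i\to\infty.
\end{equation}
We drop the index $i$ when it is fixed.

\medskip\noindent{\bf The sequence.}
Let $s_n=2^{(d-1)k}$ for $2^k\le n<2^{k+1}$. Put
$$b_j=\Big\lfloor \frac{J^2\log j}{\log J}\Big\rfloor\quad\textrm{for }1\le j<J.$$
Let $t_n=vb_j$ for $jN\le n<(j+1)N$, and $t_n=vb_{J-1}$ for $JN\le n<N_{i+1}$. Let $t_n=0$ for $n<4$. Define $a_1=1$ and
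$$a_n=s_n(n-1)+t_n\quad\textrm{for }n\ge2.$$
We have $0\le t_n<s_n$, so $a_n\asymp n^d$ and $a_n<s_nn$ for $n\ge2$. If $n+1$ is not a power of $2$, then $s_{n+1}=s_n$ and $t_{n+1}\ge t_n$. If it is, then $a_{n+1}\ge2s_nn$. In both cases $a_{n+1}-a_n\ge s_n$, which gives $a_{n+1}/a_n>1+1/n$.

\medskip\noindent{\bf The covering events.}
Let $E_i\subset\TT$ be the set of $\alpha$ for which
\begin{equation}\label{event}
\Big|v\alpha-\frac{P}{J^2q}\Big|\le\Delta
\end{equation}
for some odd $q\in(N/2,N]$ and some integer $P\equiv1\pmod{J^2}$ coprime to $q$. We claim that if $\alpha\in E_i$, then every $\gamma$ satisfies
\begin{equation}\label{hit}
\|a_n\alpha-\gamma\|\le\frac{9}{n\log J}\quad\textrm{for some }N\le n<JN.
\end{equation}

Write $P=1+J^2\ell$, and write $q\gamma=g+y$ with $g\in\ZZ$ and $0\le y<1$. Choose $1\le j<J$ with $\log j\le y\log J<\log(j+1)$. Then
$$0\le y-\frac{b_j}{J^2}\le\frac1{j\log J}+\frac1{J^2}\le\frac2{j\log J}.$$
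On the range $jN\le n<(j+1)N$, the ratio $m=s_n/N^{d-1}$ is a fixed power of $2$, at most $J^{d-1}$. There we have $a_n/v=J^2m(n-1)+b_j<J^{d+2}N$ and
$$\frac{a_n}{v}\cdot\frac{P}{J^2q}=\frac{Pm(n-1)+\ell b_j}{q}+\frac{b_j}{J^2q}.$$
The range contains $N\ge q$ consecutive integers, and $Pm$ is coprime to $q$. So we can choose $n$ in it with $Pm(n-1)+\ell b_j\equiv g\pmod q$. For this $n$,
$$\|a_n\alpha-\gamma\|\le\frac{2}{qj\log J}+\frac1{J^2N}.$$
Since $qj>n/4$ and $JN>n$, this proves (\ref{hit}). By (\ref{loglog}), it remains to show that $\limsup E_i$ has full measure.

\medskip\noindent{\bf Their measures and overlaps.}
The fractions in (\ref{event}) are reduced, and any two differ by at least $J^{-2}N^{-2}>2\Delta$. For each $q$ there are $\varphi(q)$ of them modulo $1$. Therefore
$$\lambda(E_i)=2\Delta\sum_{\substack{N/2<q\le N\\ q\ \mathrm{odd}}}\varphi(q)\asymp\Delta N^2=J^{-d-4}\ge\frac1i.$$

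Now let $i'>i$, and mark the parameters of $i'$ with primes. Use the coordinate $\beta=v\alpha$, and let $I$ be an interval (\ref{event}), with center $P/Q$, where $Q=J^2q$. Put $h=v'/v\in\NN$. In this coordinate, $E_{i'}$ consists of intervals of length $2\Delta'/h$, indexed by pairs $(q',\ell')$ with $P'=1+J'^2\ell'$. If such an interval meets $I$, then
\begin{equation}\label{meet}
\Big|\frac{q'hP}{Q}-\ell'-\frac1{J'^2}\Big|\le2h\Delta N'.
\end{equation}
Let $Q^*$ be the reduced denominator of $hP/Q$, so that $Q/h\le Q^*\le Q\le N'$. As $q'$ runs through $Q^*$ consecutive integers and $\ell'$ through $\ZZ$, the number $q'hP/Q-\ell'$ takes each value in $\ZZ/Q^*$ once. Moreover, $h\Delta N'Q^*\ge\Delta N'Q\ge1$. Hence (\ref{meet}) has at most
$$\frac{2N'}{Q^*}\,(4h\Delta N'Q^*+1)\le10h\Delta N'^2$$
solutions with $1\le q'\le N'$. So $E_{i'}$ occupies a proportion at most $10\Delta'N'^2$ of $I$, and
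$$\lambda(E_i\cap E_{i'})\ll\lambda(E_i)\lambda(E_{i'}).$$

Since $\sum\lambda(E_i)=\infty$, the Borel--Cantelli lemma for quasi-independent events~\cite{KS} gives $\lambda(\limsup E_i)>0$. Each $E_i$ has period $1/v_i$, so $\limsup E_i$ is invariant under all dyadic rational translations. It therefore has full measure.
\end{proof}

\section{Sequences That Do Not Cover}\label{secNoCover}

Fix arbitrary real shifts $\eta_n$, and put
$$u_n=u_n(\alpha,\gamma)=a_n\alpha+\eta_n-\gamma\in\TT.$$
The goal of this section is:

\begin{prop}\label{propMain}
If $(a_n)$ is regular, then for almost every $\alpha$ the set of $\gamma$ with $\liminf n\log\log n\,\|u_n\|\ge c$ has Hausdorff dimension one. The constant $c>0$ is absolute.
\end{prop}

On the way we obtain a weaker bound, which has a shorter proof and needs no regularity:

\begin{prop}\label{propWeak}
If $(a_n)$ is any increasing sequence of positive integers, then for almost every $\alpha$ the set of $\gamma$ with $\liminf n\sqrt{\log n}\,\|u_n\|>0$ has Hausdorff dimension one.
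\end{prop}

A translation of $\alpha$ only changes the shifts, so we may take $\alpha\in[0,1)$. Integrals without an indicated domain are over $\RR\times\TT$.

Fix an even Schwartz function $\psi\ge0$ on $\RR$ such that $\int_\RR\psi=1$, $\widehat\psi$ is supported in $[-1,1]$, and $\psi\ge c_0>0$ on $[-2,2]$. For integers $l\ge0$, let
$$\psi_l(x)=\sum_{p\in\ZZ}2^l\psi(2^l(x+p))=\sum_{h\in\ZZ}\widehat\psi(2^{-l}h)e(hx).$$
Let $G_k=[2^k,2^{k+1})\cap\NN$. For $V\subset G_k$, define
$$X_l^V=\sum_{n\in V}\psi_l(u_n),\qquad Y_{k,l}=2^{-k}X_l^{G_k}.$$
Thus $Y_{k,l}$ measures the density, at distance about $2^{-l}$ from $\gamma$, of the centers with index in $G_k$.

\subsection{A Random Point}
Let $D_1\le D_2\le\cdots$ be positive integers tending to infinity. Put $j_0=0$ and $j_i=j_{i-1}+D_i$, and assume that $D_{i+1}/j_i\to0$. With $c_1=c_0/3000$, define
$$B_i=[2^{j_i},2^{j_{i+1}})\cap\NN,\qquad r_n=\frac{c_1}{D_{i+1}\,n}\quad\textrm{for }n\in B_i.$$
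Let $e_i$ be the least non-negative integer with $2^{e_i}\ge2^{j_{i+2}}a_{2^{j_{i+1}}}$. Divide $[0,1)\times\TT$ into half-open dyadic rectangles with sides $2^{-e_i}$ and $2^{-j_{i+2}}$. Let $O_i$ be the union of those rectangles that contain a point where $\|u_n\|<r_n$ for some $n\in B_i$.

On one rectangle, each $u_n$ with $n\in B_i$ varies by at most $2\cdot2^{-j_{i+2}}$. For large $i$ this is at most $2r_n$, and so
\begin{equation}\label{obst}
O_i\subset\bigcup_{n\in B_i}\{\|u_n\|<3r_n\}.
\end{equation}
For an arc $I$, let $\rho_i(\alpha,I)$ be the proportion of $\gamma\in I$ with $(\alpha,\gamma)\in O_i$.

Choose $\alpha$ uniformly in $[0,1)$, and let $I_0=\TT$. Given $\alpha$ and $I_{t-1}$, choose $I_t$ uniformly among the dyadic arcs $I\subset I_{t-1}$ of length $2^{-j_t}$ that satisfy
\begin{equation}\label{rule}
\rho_i(\alpha,I)\le6\rho_i(\alpha,I_{t-1})\quad\textrm{for all }i\ge0\textrm{ in }\{t-2,t-1,t\}.
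\end{equation}
By Markov's inequality, at least half of the subarcs qualify. For $\alpha\in[0,1)$, let $f_t(\alpha,\gamma)$ be $2^{j_t}$ times the conditional probability, given $\alpha$, that $\gamma\in I_t$. For other $\alpha$, let $f_t=0$. Then:

\smallskip
\noindent$\bullet$ each $f_t$ is a probability density, and $f_0$ is the indicator of $[0,1)\times\TT$;

\noindent$\bullet$ $f_t\le2f_{t-1}$;

\noindent$\bullet$ $f_t$ is constant on dyadic rectangles with sides $2^{-e_t}$ and $2^{-j_t}$.

\begin{lemma}\label{lemPoint}
Suppose that
\begin{equation}\label{series}
\sum_{i\ge1}\ \sum_{j_i\le k<j_{i+1}}\int f_{i-1}\,(Y_{k,j_{i-1}}-1)^2<\infty.
\end{equation}
Then for almost every $\alpha\in[0,1)$, the set of $\gamma$ with $\|u_n\|\ge r_n$ for all large $n$ has Hausdorff dimension one.
\end{lemma}

\begin{proof}
Let $i$ be large and $l=j_{i-1}$. Suppose that some $\gamma\in I_{i-1}$ has $Y_{k,l}(\alpha,\gamma)\le2$ for all $j_i\le k<j_{i+1}$. If $n\in B_i$ and the arc $\{\|u_n(\alpha,\cdot)\|<3r_n\}$ meets $I_{i-1}$, then $\|u_n(\alpha,\gamma)\|\le2^{1-l}$. Each $G_k\subset B_i$ contains at most $2^{k-l+1}/c_0$ such indices. There are $D_{i+1}$ values of $k$, so (\ref{obst}) gives
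$$\rho_i(\alpha,I_{i-1})\le\sum_k\frac{2^{k-l+1}}{c_0}\cdot\frac{6c_12^{l-k}}{D_{i+1}}=\frac1{250}.$$
By (\ref{rule}), $\rho_i(\alpha,I_{i+2})\le216/250$. But this proportion is $0$ or $1$, so it is $0$. Thus $\|u_n\|\ge r_n$ on the closure of $\{\alpha\}\times I_{i+2}$ for all $n\in B_i$.

The probability that no such $\gamma$ exists is at most the $i$-th term of (\ref{series}). Let $\gamma_*$ be the point common to the closures of the $I_t$. By the Borel--Cantelli lemma, almost surely $\|u_n(\alpha,\gamma_*)\|\ge r_n$ for all large $n$. Hence, for almost every $\alpha$, the conditional law $\mu_\alpha$ of $\gamma_*$ is carried by the set in the statement.

An arc of length $\ell\in(2^{-j_{t+1}},2^{-j_t}]$ has $\mu_\alpha$-measure at most $3\cdot2^{t-j_t}$. This is $\ell^{1-o(1)}$, because $(t+D_{t+1})/j_t\to0$. The mass distribution principle completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propWeak}]
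Take $D_i=2i$, so that $r_n\asymp1/(n\sqrt{\log n})$. The functions $e(hu_n)$ with $h\ne0$ are orthonormal on $[0,1)\times\TT$. Hence
$$\int f_0\,(Y_{k,l}-1)^2=2^{-k}\sum_{h\neq0}|\widehat\psi(2^{-l}h)|^2\le2^{l+1-k}.$$
Since $f_{i-1}\le2^{i-1}f_0$, the $i$-th term of (\ref{series}) is $O(2^{i-D_i})=O(2^{-i})$. Apply Lemma~\ref{lemPoint}.
\end{proof}

To take $D_i$ of order $\log i$, we must remove the factor $2^i$ from this argument.

\subsection{A Weighted Variance Estimate}
Let $(a_n)$ be regular with constant $\kappa$, and put
$$\delta=\kappa/4,\qquad\eps=\delta/4\le1/16.$$

\begin{lemma}\label{lemKey}
Let $k$ be large, $N=2^k$, and $A=a_N$. Let $w_0,\dots,w_k$ be probability densities on $\RR\times\TT$ such that
\begin{enumerate}
\item[(a)] $w_0$ is the indicator of $[0,1)\times\TT$;
\item[(b)] $w_j$ is constant on the cells of a partition into rectangles whose $\alpha$-side is at least $(2^jA)^{-1}$ and whose $\gamma$-side is at least $2^{-j}$;
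\item[(c)] $w_{j'}\le C_02^{\eps(j'-j)}w_j$ whenever $j\le j'$.
\end{enumerate}
Then, for $0\le D\le k$,
$$\int w_k\,(Y_{k,k-D}-1)^2\ll2^{-D/4}+N^{-\delta/2}.$$
The implied constant depends only on $\kappa$ and $C_0$.
\end{lemma}

Until the end of the proof of this lemma, implied constants depend only on $\kappa$ and $C_0$, and $n,m$ denote elements of $G_k$. Note that $A\ge1$ for large $k$.

\medskip\noindent{\bf Smoothing the weights.}
Let $K$ be the convolution of $(\sin\pi x/\pi x)^2$ with the indicator of $[-1/2,1/2]$. Then $\int_\RR K=1$, $K(x)\asymp(1+|x|)^{-2}$, and $\widehat K$ is supported in $[-1,1]$. Regarding $w_j$ as a function on $\RR^2$, put
$$W_j=w_j*\Phi_j,\qquad\Phi_j(x,y)=2^{2j}A\,K(2^jAx)K(2^jy).$$
Each $W_j$ is a probability density on $\RR\times\TT$, and:
\begin{enumerate}
\item[(W1)] for $\xi\in\RR$ and $h\in\ZZ$, $\int W_j\,e(\xi\alpha+h\gamma)=0$ unless $|\xi|\le2^jA$ and $|h|\le2^j$;
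\item[(W2)] $W_j(\alpha+x,\gamma+y)\ll(1+2^jA|x|)^2(1+2^j|y|)^2\,W_j(\alpha,\gamma)$;
\item[(W3)] $w_j\ll W_j$, and $W_0(\alpha,\gamma)\ll K(\alpha)$;
\item[(W4)] $W_{j'}\ll2^{\eps(j'-j)}W_j$ whenever $j\le j'$.
\end{enumerate}
The first two properties are inherited from $\Phi_j$, and (W3) follows from (b) and (a). For (W4), note that $w_{j'}\ll2^{\eps(j'-j)}W_j$ by (c) and (W3). Also $\Phi_j*\Phi_{j'}\ll\Phi_j$, as one sees by comparing $K$ with the Poisson kernel and using its semigroup property.

\medskip\noindent{\bf Lines and crossings.}
A pair $(n,m)$ with $n\ne m$ has \emph{class} $i\ge0$ if
$$2^{-i-1}N<|n-m|\le2^{-i}N.$$
Let $i_0=\lfloor\delta k\rfloor$, and call a pair \emph{close} if its class exceeds $i_0$. A pair of class $i\le i_0$ has $|n-m|\ge\sqrt{2N}$, so regularity gives
\begin{equation}\label{angle}
|a_n-a_m|\ge\kappa2^{-i-3}\max(a_n,a_m).
\end{equation}
For all pairs, regularity gives $|a_n-a_m|\ge|n-m|(2N)^{\kappa-1}$. Therefore
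\begin{equation}\label{few}
\#\{\textrm{close pairs}\}+\sum_{n\ne m}\frac1{|a_n-a_m|}\ll N^{2-\delta}.
\end{equation}

Let $Z_{nm}$ be the discrete set of points of $\RR\times\TT$ where $u_n=u_m=0$. We measure the weights along the lines $u_n=0$ and at these crossings. For $0\le j\le k$, and for a pair of class $i\le i_0$, put
$$\Lambda_j(n)=\int_\RR W_j(\alpha,a_n\alpha+\eta_n)\,d\alpha,\qquad
\Gamma(n,m)=\frac1{|a_n-a_m|}\sum_{z\in Z_{nm}}W_{k-2i}(z).$$
Define
$$F=\max_{0\le j\le k}\frac1N\sum_n\Lambda_j(n),\qquad
M=\max_{0\le i\le i_0}\frac{2^{i/2}}{N^2}\sum_{(n,m)\textrm{ of class }i}\Gamma(n,m).$$
Both are finite by (W3) and (W4). We will bound the variance in terms of $F$ and $M$, and then bound $F$ and $M$ in terms of the variance. Write
$$\omega_p(x)=2^p(1+2^p\|x\|)^{-10}.$$

\begin{sublemma}\label{subCompare}
\emph{(i)} If $0\le j\le k$ and $p\ge j$, then
$$\int W_j\,\omega_p(u_n)^2\ll2^p\Lambda_j(n),\qquad\Lambda_j(n)\ll\int W_j\,\psi_j(u_n).$$

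\emph{(ii)} If $(n,m)$ has class $i\le i_0$ and $p\ge k-i$, then
$$\int W_{k-2i}\,\omega_p(u_n)\omega_p(u_m)\ll\Gamma(n,m)\ll\int W_{k-2i}\,\psi_{k-i}(u_n)\psi_{k-i}(u_m).$$

\emph{(iii)} If $n\neq m$ and $p\ge0$, then
$$\int W_0\,\omega_p(u_n)\omega_p(u_m)\ll1+|a_n-a_m|^{-1}.$$
\end{sublemma}

\begin{proof}
For (i), substitute $\gamma=a_n\alpha+\eta_n-x$ and apply (W2). For the second inequality, keep only the range $|x|\le2^{-j-1}$.

The map $(u_n,u_m):\RR\times\TT\to\TT^2$ is a covering map with Jacobian $|a_n-a_m|$. So, for non-negative functions $W$ on $\RR\times\TT$ and $g$ on $\TT$,
\begin{equation}\label{change}
\int W g(u_n)g(u_m)=\int_{[-\frac12,\frac12]^2}\frac{g(x)g(y)}{|a_n-a_m|}\sum_{z\in Z_{nm}}W(z+\zeta)\,dx\,dy,
\end{equation}
where
$$\zeta=(\zeta_1,\zeta_2)=\Big(\frac{x-y}{a_n-a_m},\ \frac{a_mx-a_ny}{a_n-a_m}\Big).$$
In the situation of (ii), (\ref{angle}) gives $A|\zeta_1|+|\zeta_2|\ll2^i(|x|+|y|)$. By (W2), each of $W_{k-2i}(z)$ and $W_{k-2i}(z+\zeta)$ is at most a constant times the other multiplied by
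$$(1+2^{k-i}|x|)^4(1+2^{k-i}|y|)^4.$$
The first inequality of (ii) follows by integrating against $\omega_p(x)\omega_p(y)$. The second follows by keeping only the range $|x|,|y|\le2^{i-k}$.

For (iii), the $\alpha$-coordinates of $Z_{nm}+\zeta$ form a progression with difference $|a_n-a_m|^{-1}$. By (W3), the sum in (\ref{change}) is $O(1+|a_n-a_m|)$.
\end{proof}

Let $r\ge10+2\log_2(1/\kappa)$ be an integer, to be chosen later, and put
$$B=2^rF+2^{-r/8}M.$$
Implied constants do not depend on $r$ until it is fixed.

\begin{sublemma}\label{subVar}
Let $\V$ be a family of subsets of $G_k$ such that each index lies in at most two of them. If $0\le D\le k$ and $\max(0,k-2D)\le j\le k$, then
$$\frac1{N^2}\sum_{V\in\V}\int W_j\,(X_{k-D}^V-|V|)^2\ll2^{\eps(j-k+2D)-D/2}B+2^rN^{-\delta/2}.$$
\end{sublemma}

\begin{proof}
Apply a smooth, even, dyadic partition of unity to the Fourier series of $\psi_{k-D}$. This gives
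$$\psi_{k-D}=1+\sum_{p=0}^{k-D}g_p,$$
where $g_p$ is real and has only frequencies $2^{p-1}\le|h|\le2^{p+1}$. Its Fourier coefficients are $O(1)$, and $|g_p|\ll\omega_p$ by Poisson summation. Write $t=k-p$, so that $D\le t\le k$, and let
$$S_p=\frac1{N^2}\sum_{V\in\V}\int W_j\Big(\sum_{n\in V}g_p(u_n)\Big)^2.$$
It suffices to prove that
\begin{equation}\label{oneblock}
S_p\ll2^{\eps(j-k+2t)-t/2}B+2^rN^{-3\delta/4}.
\end{equation}
Indeed, by Minkowski's inequality we may then sum the square roots over $t\ge D$. The first terms form a convergent geometric series, and $(k+1)^2N^{-3\delta/4}\ll N^{-\delta/2}$.

\medskip\noindent{\bf Case 1:} $t+r>i_0$.

By (W3) and (W4), $W_j\ll N^\eps K(\alpha)$. Replace $W_j$ by this majorant and expand the square. The integral of $K(\alpha)e(hu_n-h'u_m)$ vanishes unless $h=h'$ and $|h||a_n-a_m|\le1$. The terms with $n=m$ contribute $O(2^pN)$ in total, and each pair $n\ne m$ contributes $O(|a_n-a_m|^{-1})$. By (\ref{few}),
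$$S_p\ll N^\eps(2^{-t}+N^{-\delta})\ll2^rN^{-3\delta/4}.$$

\medskip\noindent{\bf Case 2:} $t+r\le i_0$.

Let $j'=k-2t-r$, so that $0\le j'\le\min(j,p)$. Use (W4) to replace $W_j$ by $W_{j'}$, and only then expand the square:
\begin{equation}\label{expand}
S_p\ll\frac{2^{\eps(j-j')}}{N^2}\sum_{n,m}\Big|\int W_{j'}\,g_p(u_n)g_p(u_m)\Big|.
\end{equation}

By Sublemma~\ref{subCompare}(i), the terms with $n=m$ contribute
$$\ll2^{\eps(j-j')}2^{-t}F\le2^{\eps(j-k+2t)-t/2}\,2^rF.$$

For close pairs, use $W_{j'}\ll2^{\eps j'}W_0$, Sublemma~\ref{subCompare}(iii) and (\ref{few}). Their contribution is $O(N^{\eps-\delta})=O(N^{-3\delta/4})$.

Finally, suppose that a pair of class $i\le i_0$ gives a non-zero term. By (W1), there are frequencies $h,h'$ of $g_p$ with $|h-h'|\le2^{j'}$ and $|ha_n-h'a_m|\le2^{j'}A$. Then $|h||a_n-a_m|\le2^{j'+1}\max(a_n,a_m)$, and hence
$$|a_n-a_m|\le2^{2-t-r}\max(a_n,a_m).$$
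Comparing this with (\ref{angle}) and using the lower bound on $r$, we find that $i\ge t+r/2$. In particular, $k-2i\le j'$ and $p\ge k-i$. So we may replace $W_{j'}$ by $W_{k-2i}$, using (W4) and $|g_p|\ll\omega_p$, and apply Sublemma~\ref{subCompare}(ii). These pairs contribute to (\ref{expand})
$$\ll\sum_{i\ge t+r/2}2^{\eps(j-k+2i)}\,2^{-i/2}M\ll2^{\eps(j-k+2t)-t/2}\,2^{-r/8}M,$$
since $1/2-2\eps\ge1/4$. This proves (\ref{oneblock}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemKey}]
We first bound $M$. Fix $i\le i_0$, and let $\V$ consist of the sets
$$[N+s2^{k-i},\,N+(s+2)2^{k-i})\cap G_k,\qquad0\le s<2^i.$$
Every pair of class $i$ lies in one of these sets, and $\sum_V|V|^2\le2^{2-i}N^2$. Apply Sublemma~\ref{subCompare}(ii), and then Sublemma~\ref{subVar} with $D=i$ and $j=k-2i$:
\begin{align*}
\frac1{N^2}\sum_{\textrm{class }i}\Gamma(n,m)&\ll\frac1{N^2}\sum_{V\in\V}\int W_{k-2i}\,(X^V_{k-i})^2\\
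&\ll2^{-i}+2^{-i/2}B+2^rN^{-\delta/2}.
\end{align*}
Since $2^{i/2}\le N^{\delta/2}$, we obtain
$$M\le C_1(2^rF+2^{-r/8}M+2^r),$$
with $C_1$ independent of $r$ and $k$. Now fix $r$, depending only on $\kappa$ and $C_0$, so that $C_12^{-r/8}\le1/2$. As $M$ is finite, this gives $M\ll F+1$, and hence $B\ll F+1$.

Next we bound $F$. For $0\le j\le k$, apply Sublemma~\ref{subCompare}(i), the Cauchy--Schwarz inequality, and Sublemma~\ref{subVar} with $\V=\{G_k\}$ and $D=k-j$:
$$\frac1N\sum_n\Lambda_j(n)\ll\int W_jY_{k,j}\le1+\Big(\int W_j(Y_{k,j}-1)^2\Big)^{1/2}\ll(F+1)^{1/2}.$$
Thus $F\ll(F+1)^{1/2}$. Since $F$ is finite, $F\ll1$, and so $B\ll1$.

The lemma now follows from $w_k\ll W_k$ and Sublemma~\ref{subVar} with $\V=\{G_k\}$ and $j=k$.
\end{proof}

\subsection{Proof of Proposition~\ref{propMain}}
Take $D_i=\lceil8\log_2(i+1)\rceil$ in the construction of the random point. For $n\in B_i$ we have $\log n\asymp i\log i$, and so
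$$r_n\sim\frac{c}{n\log\log n},\qquad c=\frac{c_1\log2}{8}.$$
By Lemma~\ref{lemPoint}, it suffices to verify (\ref{series}).

Let $\tau(j)$ be the largest $t$ with $j_t\le j$, and put
$$w_j=f_{\max(0,\tau(j)-3)}.$$
We check the hypotheses of Lemma~\ref{lemKey} for each large $k$. Condition (a) is clear. For (c), we have $w_{j'}\le2^{\tau(j')-\tau(j)}w_j$ when $j\le j'$. Since $D_t\ge1/\eps$ for all but finitely many $t$,
$$\tau(j')-\tau(j)\le\eps(j'-j)+O_\kappa(1).$$
Condition (b) is clear when $w_j=f_0$. Otherwise $w_j=f_t$ with $j_{t+3}\le j\le k$. Then $2^{-j_t}\ge2^{-j}$ and
$$2^{e_t}\le\max\big(1,\ 2^{j_{t+2}+1}a_{2^{j_{t+1}}}\big)\le2^jA,$$
as required.

Let $i$ be large and $j_i\le k<j_{i+1}$. Then $w_k=f_{i-3}$, so $f_{i-1}\le4w_k$. Lemma~\ref{lemKey} with $D=k-j_{i-1}\ge D_i$ gives
$$\int f_{i-1}\,(Y_{k,j_{i-1}}-1)^2\ll2^{-(k-j_{i-1})/4}+2^{-\delta k/2}.$$
Summing over $k$, the $i$-th term of (\ref{series}) is
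$$\ll2^{-D_i/4}+2^{-\delta j_i/2}\le i^{-2}+2^{-\delta j_i/2}.$$
The series converges, and the proposition follows.\qed

\section{Powers and Primes}\label{secApp}

\begin{proof}[Proof of Corollary~\ref{corApp}]
By Theorem~\ref{thmMain}(i), we only need to check regularity. The sequence $n^\theta$ satisfies (\ref{gap}), since $(1+1/n)^\theta\ge1+\theta/(2n)$.

Let $p_n$ be the $n$-th prime. The first condition of Definition~\ref{defreg} is immediate. For the second, we use the Brun--Titchmarsh inequality~\cite{MV}, which states that
$$\pi(x+y)-\pi(x)\le\frac{2y}{\log y}\quad\textrm{for }x>0\textrm{ and }y>1.$$
Take $x=p_n$ and $y=p_{n+m}-p_n$, where $m\ge\sqrt n$. Since $y\ge m$, we get $y\ge\frac14m\log n$. For large $n$ we have $p_n\le2n\log n$, and so $p_{n+m}/p_n\ge1+m/(8n)$.
\end{proof}

\section{Open Questions}

Theorem~\ref{thmMain}(ii) shows that the order of growth and the gap condition (\ref{gap}) do not suffice to remove the factor $\log\log n$. A better result for the squares would need further information about that sequence. Is there $c>0$ such that, for almost every $\alpha$, the centers $n^2\alpha$ do not cover with radii $c/n$? Do they cover with radii $C/n$ for some $C$?

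For arbitrary increasing sequences of integers, Propositions~\ref{propCover} and~\ref{propWeak} place the smallest radius that can almost surely cover between the orders $1/(n\sqrt{\log n})$ and $1/(n\log\log n)$. Which order is correct?

Finally, suppose that $a_{n+1}/a_n\ge1+\Phi(n)/n$. Theorem~\ref{thmHSSZ} gives non-covering with radii $c/n$ when $\Phi(n)=n^\eps$, and Theorem~\ref{thmMain}(ii) shows that this can fail when $\Phi(n)=1$. How fast must $\Phi$ grow?

\end{document}
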